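# The cost of the first stage in nonparametric instrumental regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimax lower bounds for nonparametric instrumental regression treat the conditional expectation operator as known. We determine the $L^2$ minimax rate when the operator must be learned from $m$ observations and the outcome is seen $n$ times. The rate has a second term, which produces a phase transition and gives the exact order of the first-stage sample size needed for the known-operator rate. One estimator attains the rate without logarithmic loss, adaptively over the smoothness of the target, the degree of ill-posedness and the smoothness of the first stage. For the Hilbert–Schmidt classes used in kernel instrumental regression, we determine the rate up to logarithms.

## 1. The problem and previous results

Let $Y=h(X)+U$ with $E[U\mid W]=0$, and put $Tf=E[f(X)\mid W]$. We observe independent units. All of them record $W$, $m$ of them record $X$, and $n$ of them record $Y$. The overlap is fixed but arbitrary, so both the one-sample and the two-sample designs are covered. How well can $h$ be estimated?

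**Known lower bounds.** For smoothness $s$ and degree of ill-posedness $a$, the classical bound on the squared risk is $n^{-2s/(2s+2a+1)}$ (Hall and Horowitz [11], Chen and Reiss [6]). It holds even when $T$ is known, and it says nothing about $m$. Gaussian models with a noisy operator are treated in [7, 12].

**Known upper bounds.**

- Sieve estimators attain the classical rate when $O(J)$ prescribed instrument functions suffice to identify $J$ coefficients of $h$ [6]. The adaptive procedures [4, 5] also tie the two dimensions together.
- Kim et al. [13] attain it up to logarithms with $m\asymp n$, provided $T$ is "maximally smooth" ($\gamma=1$ below). Otherwise their bound is slower.
- Kernel methods [15, 17] allow a rougher $T$, but their guarantees require $m\gg n$. Meunier et al. [15] ask whether $m\asymp n$ can be achieved with fixed features.
- Baquet and Van Bever [2] find that the first-stage error dominates their bound when $m\asymp n$. They list lower bounds depending on both sample sizes as an open problem.
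- Debiased and jackknife estimators [3, 8] reduce the effect of the first stage, but come without matching lower bounds.

We give matching upper and lower bounds in $(m,n)$.

The upper bound builds on the idea of Breunig and Johannes [4]: select among thresholded Galerkin estimators by a Goldenshluger–Lepski contrast [10], with a random penalty and a random set of admissible models. They estimate a linear functional using a given instrument basis. We estimate the whole function, and use their scheme to select among *learned* instruments.

The instruments are learned by sample splitting, an idea due to Angrist and Krueger [1]. The new term in the rate is a nonparametric form of the many-weak-instruments effect known in linear models [16].

## 2. Model and results

Let $\mu,\nu$ be probability measures on the ranges of $X,W$. Let $(e_j)$ and $(\phi_k)$ be orthonormal bases of $L^2(\mu)$ and $L^2(\nu)$. Assume
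$$e_1\equiv1,\qquad \sup_x\sum_{j\le J}|e_j(x)|\le\zeta\sqrt J,\qquad \|e_j\|_{L^1}\le\zeta j^{-1/2},\tag{1}$$
and the same for $(\phi_k)$. Haar and periodized Daubechies wavelets on $[0,1]^d$ satisfy (1).

Put $\|f\|_u^2=\sum_j j^{2u}\langle f,e_j\rangle^2$, and likewise for functions of $w$. For sufficiently regular wavelets this is equivalent to the Sobolev norm of order $ud$. Write $\|f\|=\|f\|_0$.

Fix $s>1/2$, $a>1/2$, $0\le t\le s$, $b>0$, $B\ge2$ and $L\ge1$. Consider the following conditions.

- **(A1)** $(X,W)$ has a $\mu\otimes\nu$-density at most $B$. The density of $W$ satisfies $p_W\ge1/B$. Also $E[e^{|Y|/B}\mid W]\le2$.
- **(A2)** $E[Y-h(X)\mid W]=0$ and $\|h\|_s\le B$.
- **(A3)** $L^{-1}\|f\|_{-a}\le\|Tf\|\le L\|f\|_{-a}$ for all $f$.

The marginal densities are unknown and need not be smooth. We define two classes of laws by adding a smoothness condition on the first stage.

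| Class | Added condition | Roughness index |
|---|---|---|
| $\mathcal P_{\rm op}$ | $\lVert Tf\rVert_b\le L\lVert f\rVert_t$ for all $f$ | $\gamma=(t+a)/b\ge1$ |
| $\mathcal P_{\rm HS}$ | $\sum_j j^{-2t}\lVert Te_j\rVert_b^2\le L^2$, with $b\ge\frac12$ | $\gamma=(t+a-\frac12)/b>1$ |

With $t=s$, the first condition is the Sobolev case of the assumption in [13]. The second is the source condition on the conditional mean embedding in [2, 15], with $t$ the smoothness of the kernel for $X$.

The restrictions $a>1/2$ and $\gamma\ge1$ are necessary for $\mathcal P_{\rm op}$ to be nonempty. Indeed, (A1) makes $T$ Hilbert–Schmidt, and Section 6 shows that $O(J^\gamma)$ moments identify $J$ coefficients.

Put $N=\min(m,n)$ and
$$\boxed{\ \rho(m,n)=N^{-\frac{2s}{2s+2a+1}}+(Nm)^{-\frac{2s}{2s+4a+1+\gamma}}\ }$$
Implicit constants depend only on the parameters of the class, on $\zeta$, and on the number $r$ below.

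**Theorem 1 (lower bound).** Let $\mathcal P$ be either class, and let $L\ge L_0(s,a,t,b,\zeta)$. For all $m,n\ge1$ and every overlap,
$$\inf_{\hat h}\sup_{\mathcal P}E\|\hat h-h\|^2\gtrsim\rho(m,n).$$
This holds even if $Y=\pm1$ and the marginals of $X$ and $W$ are known.

**Theorem 2 (adaptive upper bound).** Fix $r>1/2$. There is an estimator, depending only on $r$, $B$ and the bases, such that for all $s\ge r$ and all admissible $a,t,b,L$,
$$\sup_{\mathcal P_{\rm op}}E\|\hat h-h\|^2\lesssim\rho(m,n).$$

**Theorem 3.** An estimator that uses the class parameters satisfies
$$\sup_{\mathcal P_{\rm HS}}E\|\hat h-h\|^2\lesssim(1+\log N)^{24}\rho(m,n).$$

**Corollary.** Let $L\ge L_0$. On $\mathcal P_{\rm op}$, and up to logarithms on $\mathcal P_{\rm HS}$, the known-operator rate is attainable if and only if
$$m\gtrsim n^{\max\{1,\ (2a+\gamma)/(2s+2a+1)\}}.$$
In particular, $m\asymp n$ suffices exactly when $\gamma\le2s+1$, and fixed bases are then enough. When $\gamma>2s+1$, no method attains that rate with $m\asymp n$, whether or not it learns its features.

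**Example.** Let $X$ and $W$ have dimensions $d_x\le d_w$. Suppose $h\in H^\beta$, $\|Tf\|\asymp\|f\|_{H^{-\alpha}}$, and $T:H^\beta\to H^{\beta+\alpha}$ is bounded, with $\alpha,\beta>d_x/2$. Then $\gamma=d_w/d_x$, and the minimax risk from $n$ complete observations is of order
$$n^{-\frac{2\beta}{2\beta+2\alpha+d_x}}+n^{-\frac{4\beta}{2\beta+4\alpha+d_x+d_w}}.$$
The dimension of the instrument affects the rate exactly when $d_w>2\beta+d_x$.

Throughout the proofs,
$$J_*=\min\{N^{1/(2s+2a+1)},\ (Nm)^{1/(2s+4a+1+\gamma)}\},\qquad\text{so that }\rho\asymp J_*^{-2s}.$$
We write $|\cdot|$ for the Euclidean norm. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms.

## 3. Proof of Theorem 1

We hide the instruments for $J$ coefficients of $h$ in random directions of a $K$-dimensional space. An integration by parts in those directions then bounds the Fisher information by a second-order quantity.

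### Construction

Let $J=\max(2,\lceil J_*\rceil)$, $\Lambda=\{J+1,\dots,2J\}$ and $K=\lceil C_1J^\gamma\rceil$, where $C_1\ge1$ is chosen last.

For each $l\ge0$, apply a normalized Hadamard matrix to $\{\phi_{2i-1}:2^l<i\le2^{l+1}\}$. This gives orthonormal, mean-zero functions $u_j$, $2^l<j\le2^{l+1}$. By (1), $|u_j|\le2\zeta$. Each $u_j$ involves only $\phi_k$ with $k$ odd and $k<4j$.

For $\xi\in[-1,1]^{K\times\Lambda}$, put
$$v_j=u_j\quad(j\ge2,\ j\notin\Lambda),\qquad v_j=K^{-1/2}\sum_{k\le K}\xi_{kj}\phi_{2k}\quad(j\in\Lambda).$$
Again $|v_j|\le2\zeta$. For a small constant $c\le1/2$, define $Se_1=1$ and $Se_j=cj^{-a}v_j$ for $j\ge2$. For $\theta\in[-1,1]^\Lambda$, put
$$\varepsilon=c(2J)^{-s}J^{-1/2},\qquad\delta=\varepsilon\sum_{j\in\Lambda}\theta_je_j,\qquad h=2^{-s}e_2+\delta.$$
Then $\|\delta\|_u\le cJ^{u-s}$ for $u\in\{-a,t,s\}$, and $\|h\|_s\le2$.

Let $\chi(x,y)=y$ if $n\le m$, and $\chi(x,y)=-2^se_2(x)$ if $n>m$. In either case exactly $N$ units record $\chi$. With respect to $\mu\otimes\nu\otimes{\rm Unif}\{\pm1\}$, define
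$$p(x,w,y)=1+\sum_{j\ge2}e_j(x)Se_j(w)+2^{-s}y\,Se_2(w)+\chi(x,y)\,S\delta(w).$$
By (1) and $a>1/2$, the sum $\sum_j j^{-a}|e_j|$ is bounded. Also $|S\delta|\le2\zeta c^2$. So for small $c$ we have $1/2\le p\le3/2$ for all $\theta,\xi$. Thus $p$ is a density with $X\sim\mu$ and $W\sim\nu$, and (A1) holds.

If $n\le m$, then $T=S$ and $E[Y\mid W]=Sh$. If $n>m$, then
$$Tf=S(f-2^s\langle f,e_2\rangle\delta),\qquad E[Y\mid W]=2^{-s}Se_2=Th.$$
So (A2) holds in both cases. The map $f\mapsto2^s\langle f,e_2\rangle\delta$ has norm at most $1/2$ for both $\|\cdot\|_{-a}$ and $\|\cdot\|_t$. It therefore suffices to check the remaining conditions for $S$.

Let $\mathcal G$ be the event that all singular values of $K^{-1/2}\xi$ lie in $[1/2,1]$. On $\mathcal G$ we have $\|Sf\|\asymp\|f\|_{-a}$ and, with $f_j=\langle f,e_j\rangle$,
$$\|Sf\|_b^2\lesssim\sum_{j\notin\Lambda}j^{2b-2a}f_j^2+K^{2b}J^{-2a}\sum_{j\in\Lambda}f_j^2.$$
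For $\mathcal P_{\rm op}$ we have $b\le t+a$ and $K^{2b}\lesssim J^{2t+2a}$. For $\mathcal P_{\rm HS}$ we have $b<t+a-1/2$ and $K^{2b}\lesssim J^{2t+2a-1}$. Hence, on $\mathcal G$, the law belongs to the relevant class once $L\ge L_0$.

### Fisher information

Let the $\xi_{kj}$ be uniform on $[-1,1]$ and let the $\theta_j$ have density $\cos^2(\pi\theta/2)$, all independently. Fix $j\in\Lambda$. Condition on all parameters except $\vartheta=\theta_j$ and $\xi_k=\xi_{kj}$, $k\le K$.

The recorded part of unit $i$ has density
$$p_i=p_i^0+\sum_k\xi_kf_{ik}\ge\tfrac12,\qquad f_{ik}=\eta\,\phi_{2k}(w_i)(\alpha_i+\vartheta\varepsilon\beta_i),\qquad\eta=cj^{-a}K^{-1/2}.$$
Here $p_i^0$ does not depend on $\vartheta$ or on the $\xi_k$. We have $\alpha_i=e_j(x_i)$ if $X$ is recorded and $\beta_i=\chi(x_i,y_i)$ if $\chi$ is recorded; otherwise these are zero.

Put $g_{ik}=\partial_\vartheta f_{ik}=\eta\varepsilon\phi_{2k}(w_i)\beta_i$. Under the reference measure, the $f_{ik}$ have mean zero and are orthogonal in $k$, and so are the $g_{ik}$. Their norms are $O(\eta)$ and $O(\eta\varepsilon)$ respectively. At most $2m$ units have $f_{ik}\ne0$, and $N$ units have $g_{ik}\ne0$.

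Let $\mathbf p=\prod_ip_i$ and $\bar{\mathbf p}=E_\xi\mathbf p$. If $\partial_\vartheta\bar{\mathbf p}=E_\xi[\mathbf pZ]$ for some $Z$, then Cauchy–Schwarz gives
$$\mathcal I(\vartheta):=\int\frac{(\partial_\vartheta\bar{\mathbf p})^2}{\bar{\mathbf p}}\le E_\xi\int\mathbf pZ^2.$$
We use two choices of $Z$.

First, direct differentiation gives $Z=\sum_k\xi_k\sum_ig_{ik}/p_i$. The summands in $i$ are independent and centered under $\mathbf p$. Hence
$$\mathcal I\lesssim NK\eta^2\varepsilon^2\lesssim NJ^{-(2s+2a+1)}.\tag{2}$$

Second, a uniform $\xi_k$ satisfies $E[\xi_kF(\xi_k)]=E[\tau_kF'(\xi_k)]$, where $\tau_k=(1-\xi_k^2)/2$. Apply this to $F=\sum_ig_{ik}\prod_{i'\ne i}p_{i'}$. It shows that we may also take
$$Z=\sum_{i\ne i'}Z_{ii'},\qquad Z_{ii'}=\frac{\sum_k\tau_kg_{ik}f_{i'k}}{p_ip_{i'}}.$$
Under $\mathbf p$, each $Z_{ii'}$ is centered in each of its two arguments. Terms belonging to different unordered pairs are therefore orthogonal. Using $p_i\ge1/2$ and orthogonality in $k$,
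$$\mathcal I\le8\sum_{i\ne i'}\sum_k\|g_{ik}\|^2\|f_{i'k}\|^2\lesssim NmK\eta^4\varepsilon^2\lesssim NmJ^{-(2s+4a+1+\gamma)}.\tag{3}$$

### Conclusion

Since $J\ge J_*$, one of (2) and (3) gives $\mathcal I\le C$, with $C$ independent of $C_1$.

The van Trees inequality [9] bounds the Bayes quadratic risk below by $1/(E\mathcal I+\mathcal I_{\rm prior})$. It applies because $\bar{\mathbf p}$ is positive and polynomial in $\vartheta$, and the prior vanishes at $\pm1$. Here $\mathcal I_{\rm prior}=\pi^2$. Every estimator thus satisfies
$$E(\hat\theta_j-\theta_j)^2\ge c_1:=1/(C+\pi^2).$$

By [19, Theorem 4.6.1], the singular values of $\sqrt3\,\xi$ lie within $C'(\sqrt J+u)$ of $\sqrt K$ with probability at least $1-2e^{-u^2}$, for an absolute constant $C'$. We can therefore choose $C_1$ so that $P(\mathcal G^c)\le c_1/8$.

Given $\hat h$, let $\hat\theta_j$ be $\langle\hat h,e_j\rangle/\varepsilon$ clipped to $[-1,1]$. Then
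$$\sup_{\mathcal P}E\|\hat h-h\|^2\ge\varepsilon^2\sum_{j\in\Lambda}E[(\hat\theta_j-\theta_j)^21_{\mathcal G}]\ge\varepsilon^2Jc_1/2\asymp J^{-2s}.\qquad\blacksquare$$

## 4. Selecting among learned instruments

### Conventions

Take $\lfloor N/4\rfloor$ units that record $Y$; call them fold 4. From the remaining units that record $X$, take folds 1 and 2 of size $\lfloor m/4\rfloor$ and fold 3 of size $\lfloor N/4\rfloor$. Changing only constants, rename the fold sizes $M_1=M_2=m$ and $M_3=M_4=N$. Discard observations if necessary so that $m\le N^{\log N}$. This does not change the order of $\rho$.

Put $\ell=(\log N)^3$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-D})$ for every $D$, uniformly over the class.

Every final estimator is projected onto $\{\|f\|\le B\}$, and is set to zero when undefined. Since $\rho\ge1/N$, it suffices to prove the error bounds w.o.p. and for large $N$.

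We use two standard inequalities for the mean $\bar\Xi$ of $M$ independent copies of $\Xi$. For a $d_1\times d_2$ matrix with $\|\Xi\|\le U$, the matrix Bernstein inequality [18] gives, with probability at least $1-(d_1+d_2)e^{-\ell}$,
$$\|\bar\Xi-E\Xi\|\lesssim\sqrt{\max(\|E\Xi\Xi^\top\|,\|E\Xi^\top\Xi\|)\,\ell/M}+U\ell/M.\tag{4}$$
For a vector with $|\Xi|\le U$, Bousquet's form of Talagrand's inequality [20] gives, with probability at least $1-e^{-\ell}$,
$$|\bar\Xi-E\Xi|\lesssim\sqrt{E|\Xi|^2/M}+\sqrt{\|E\Xi\Xi^\top\|\,\ell/M}+U\ell/M.\tag{5}$$
All dimensions and unions below have size $e^{O(\log^2N)}$, so these bounds hold simultaneously w.o.p.

### Galerkin estimators

For $J\le N$, define
$$\omega_j=\max(1,j/J)^r,\qquad z(x)=(e_j(x)/\omega_j)_{j\le N}.$$
By (1), $r>1/2$ and summation over dyadic blocks, $|z|^2\lesssim J$. Also $\int zz^\top d\mu\preceq I$. Let $\Pi$ project $\mathbb R^N$ onto its first $J$ coordinates, and put $\Pi^\perp=I-\Pi$.

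For a vector-valued function $q$ of $w$, put
$$|q|_2^2=\int|q|^2d\nu,\qquad|q|_{\rm op}^2=\Big\|\int qq^\top d\nu\Big\|,\qquad|q|_\infty=\sup|q|.$$
Let $\Gamma(q)=E[q(W)z(X)^\top]$, with $q$ held fixed, and let $\Gamma_i(q)$ be its empirical version on fold $i\le3$. If $q$ is independent of that fold, then (4) and (A1) give, w.o.p.,
$$\|\Gamma_i(q)-\Gamma(q)\|\lesssim(|q|_2+\sqrt J|q|_{\rm op})\sqrt{\ell/M_i}+\sqrt J|q|_\infty\ell/M_i.\tag{6}$$

A *candidate* is a bounded $\mathbb R^J$-valued function $q$ computed from folds 1 and 2. Write $J(q)$ for its dimension. Let $\hat T_q$ consist of the first $J$ columns of $\Gamma_3(q)$, and let $\hat g_q$ be the mean of $q(W)Y$ on fold 4. Define
$$\hat h_q=\sum_{j\le J}(\hat T_q^{-1}\hat g_q)_je_j,\qquad\sigma(q)=\frac{|q|_2}{\sqrt N}+\ell^2\Big(\frac{|q|_{\rm op}}{\sqrt N}+\frac{|q|_\infty}N\Big).$$

**Lemma 4.** Assume (A1), (A2) and $s\ge r$. There is $C_0=C_0(B,r,\zeta)$ such that, w.o.p.,
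$$\|\Gamma_3(q)-\Gamma(q)\|\le C_0\sqrt J\,\sigma(q)/\ell$$
and, whenever $\hat T_q$ is invertible,
$$\|\hat h_q-h\|\le\|\hat T_q^{-1}\|\big\{C_0\sigma(q)+B\|\Gamma(q)\Pi^\perp\|J^{-s}\big\}+BJ^{-s}.$$

*Proof.* The first claim follows from (6) and $|q|_2\le\sqrt J|q|_{\rm op}$.

Let $h_J$ be the $J$th partial sum of $h$, with coefficient vector $[h]_J$. By (A2),
$$\hat g_q-\hat T_q[h]_J=Z_4-Z_3+E[q(W)(h-h_J)(X)],$$
where $Z_4$ and $Z_3$ are the centered sample means of $q(W)Y$ and $q(W)h_J(X)$.

We have $|h_J|\le\|h\|_r(\sum_j j^{-2r}e_j^2)^{1/2}\lesssim1$. So (5) gives $|Z_3|\lesssim\sigma(q)$.

W.o.p. every $|Y_i|$ in fold 4 is at most $B\ell$. By Cauchy–Schwarz, truncation at this level changes $E[q(W)Y]$ by $O(|q|_{\rm op}e^{-\ell/4})$. Since $E[Y^2\mid W]\le4B^2$, (5) also gives $|Z_4|\lesssim\sigma(q)$.

Finally, let $u=(\omega_j\langle h,e_j\rangle)_{j\le N}$. Because $r\le s$, we have $|\Pi^\perp u|\le BJ^{-s}$. Moreover,
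$$E[q(W)(h-h_J)(X)]=\Gamma(q)\Pi^\perp u+E[q(W)(h-h_N)(X)].$$
The last term has norm at most $B|q|_{\rm op}\|h-h_N\|\le B^2\sigma(q)$. Adding $\|h-h_J\|\le BJ^{-s}$ completes the proof. ∎

### The selection rule

*Retain* a candidate if
$$J\sigma(q)^2\le1,\qquad\|\hat T_q^{-1}\|\le2,\qquad\|\Gamma_3(q)\|\le6.\tag{7}$$
The first two tests correspond to the random dimension bound and the threshold of [4]. The third ensures that the instruments do not amplify the omitted coefficients of $h$. It makes the bias bound depend on $J$ alone, so that estimators built from different instruments can be compared.

Put ${\rm pen}(q)=2C_0\sigma(q)$. Among the retained candidates, define
$$\Psi(q)=\max_{q':\,J(q')\ge J(q)}\big(\|\hat h_{q'}-\hat h_q\|-{\rm pen}(q')\big)_+,\qquad\hat q\in\arg\min_q\{\Psi(q)+{\rm pen}(q)\}.$$

**Proposition 5.** Under the assumptions of Lemma 4, take any family of at most $N$ candidates. W.o.p., every retained $q$ satisfies
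$$\|\hat h_{\hat q}-h\|\le5\,{\rm pen}(q)+75BJ(q)^{-s}.$$

*Proof.* By Lemma 4 and (7), w.o.p. every retained $q$ has $\|\Gamma(q)\|\le7$, and hence
$$\|\hat h_q-h\|\le{\rm pen}(q)+15BJ(q)^{-s}.$$
It follows that $\Psi(q)\le{\rm pen}(q)+30BJ(q)^{-s}$.

If $J(\hat q)\ge J(q)$, then $\|\hat h_{\hat q}-\hat h_q\|\le\Psi(q)+{\rm pen}(\hat q)$. Otherwise this distance is at most $\Psi(\hat q)+{\rm pen}(q)$. In both cases, minimality of $\hat q$ bounds it by $2\{\Psi(q)+{\rm pen}(q)\}$. The triangle inequality finishes the proof. ∎

## 5. Two lemmas on the first stage

Let $P_K$ be the projection onto the span of $\phi_1,\dots,\phi_K$. The first lemma removes the need to estimate $p_W$.

**Lemma 6.** If $\|g-P_Kg\|\le\|g\|/(2B^2)$, then $\|P_K(p_Wg)\|\ge\|g\|/(2B)$.

*Proof.* Since $1/B\le p_W\le B$,
$$\|P_K(p_Wg)\|\|g\|\ge\langle p_Wg,P_Kg\rangle\ge\|g\|^2/B-B\|g\|\|g-P_Kg\|.\qquad\blacksquare$$

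For given $J$ and $K$, put $\phi=(\phi_k)_{k\le K}$ and define the $K\times N$ matrices
$$A=\Gamma(\phi),\qquad A_i=\Gamma_i(\phi),\qquad E_i=A_i-A.$$
The vector $Av$ lists the coefficients of $P_K(p_WT(v^\top z))$. Hence (A3) gives
$$|Av|\le BL\|v^\top z\|_{-a}.\tag{8}$$
For $0<\lambda\le1$, put
$$R=(A^\top A+\lambda I)^{-1/2},\qquad\Theta=1+\frac K{m\lambda},\qquad V=\frac{J\Theta}{N\lambda}.$$

**Lemma 7.** Assume (A1) and (A3). Suppose $\lambda\asymp J^{-2a}$, $J\le K\le m^2$, and $V\le N^{-c}$ for a fixed $c>0$. W.o.p., the function $q_1=RA_1^\top\phi$ satisfies
$$|q_1|_{\rm op}\lesssim\sqrt{\ell\Theta},\qquad|q_1|_2\lesssim\sqrt{J\Theta},\qquad|q_1|_\infty\lesssim\ell\Theta\sqrt{J/\lambda},\tag{9}$$
and
$$\|RA^\top E_1\|+\|RA_1^\top E_2\|+\|RA_1^\top E_3\|\lesssim\ell\sqrt{\lambda V}.\tag{10}$$

The factor $\Theta$ may diverge, so the noise in $A_1$ may be much larger than the relevant singular values of $A$.

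*Proof.* The hypothesis on $V$ gives $J\ell^2\le m$ for large $N$.

Clearly $\|AR\|\le1$. By (8), the columns $a_j$ of $A$ satisfy $|a_j|\le BLj^{-a}$. Since $a>1/2$,
$$\|AR\|_F^2=\sum_ja_j^\top(AA^\top+\lambda I)^{-1}a_j\le\sum_j\min(1,|a_j|^2/\lambda)\lesssim J.$$

Applying (6) to $\phi$ gives $\|E_1\|\lesssim\sqrt{K\ell/m}$. Viewed as a vector, $\phi(W)z(X)^\top$ has norm $O(\sqrt{JK})$, and its second-moment matrix is at most $BI$. So (5) gives $\|E_1\|_F\lesssim\sqrt{JK/m}$. Since $\|R\|\le\lambda^{-1/2}$, the first two bounds in (9) follow.

Row $k$ of $A$ has norm at most $B\|\phi_k\|_{L^1}\lesssim k^{-1/2}$. By (6) applied to each $\phi_k$, every row of $E_1$ has norm $O(\sqrt{J\ell/m}+\sqrt{JK}\,\ell/m)$. Using (1),
$$|A^\top\phi|_\infty+|E_1^\top\phi|_\infty\lesssim\log(2K)+\sqrt{JK\ell/m}+\sqrt JK\ell/m\lesssim\ell\sqrt J\,\Theta.$$
This proves the third bound. The same three bounds hold for $q_0=RA^\top\phi$.

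Now apply (6) to $q_0$ on fold 1, and to $q_1$ on folds 2 and 3. Each term in (10) is at most a constant times
$$\ell\sqrt{J\Theta/N}+\ell^2J\Theta/(N\sqrt\lambda)=\sqrt\lambda\,(\ell\sqrt V+\ell^2V)\lesssim\ell\sqrt{\lambda V}.\qquad\blacksquare$$

## 6. Proof of Theorem 2

**The estimator.** Let $J\le N$, $K\le m^2$ and $1/\lambda\le N$ range over $1,2,4,\dots$. For each triple, form
$$\hat H=A_1^\top A_2+\lambda\Pi^\perp.$$
If $\hat H$ is invertible, let the candidate $q$ consist of the first $J$ coordinates of
$$\bar q=\hat H^{-1}A_1^\top\phi.$$
There are $O(\log^4N)$ candidates. The estimator is $\hat h_{\hat q}$.

By Proposition 5, it suffices to find one triple with $J\asymp J_*$ whose candidate is, w.o.p., retained and satisfies $\sigma(q)\lesssim J^{-s}$.

**Choice of the triple.** Take $J$ in the grid with $J_*/2<J\le J_*$, and put $J'=\lceil(4B^2L^2)^{1/a}J\rceil$. Let $K\ge J$ be the least power of two with
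$$L^2K^{-b}(J')^{t+a}\le1/(2B^2).$$
Let $\lambda$ be the largest power of two not exceeding $J^{-2a}/(8B^2L^2)$.

Then $K\asymp J^\gamma=o(m^2)$ and $1/\lambda=o(N)$, so the triple lies in the grid for large $N$. By the definition of $J_*$,
$$V\lesssim\frac{J^{1+2a}}N+\frac{J^{1+4a+\gamma}}{Nm}\lesssim J^{-2s}.\tag{11}$$
Since $J$ grows at least as a positive power of $N$, Lemma 7 applies.

**The population matrix.** For $f$ in the span of $e_1,\dots,e_{J'}$,
$$\|Tf-P_KTf\|\le LK^{-b}\|f\|_t\le L^2K^{-b}(J')^{t+a}\|Tf\|\le\|Tf\|/(2B^2).$$
Split $v\in\mathbb R^N$ as $v'+v''$, where $v'$ keeps the first $J'$ coordinates. Lemma 6, (A3) and (8) give
$$|Av'|\ge\frac{J^{-a}|\Pi v|}{2BL},\qquad|Av''|\le BL(J')^{-a}|\Pi^\perp v|.$$
Hence $|\Pi v|\le2BLJ^a|Av|+|\Pi^\perp v|/2$. Squaring gives
$$\lambda|\Pi v|^2\le|Av|^2+\tfrac\lambda2|\Pi^\perp v|^2.$$
Thus $H=A^\top A+\lambda\Pi^\perp$ satisfies $H\succeq\lambda I/2$. Consequently $R^{-2}=H+\lambda\Pi\preceq3H$, that is, $RHR\succeq I/3$.

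**The size of the candidate.** We have $\hat H-H=A_1^\top E_2+E_1^\top A$. By (10),
$$\|R(\hat H-H)R\|\lesssim\ell\sqrt V=o(1).$$
So $\hat H$ is invertible, $\|(R\hat HR)^{-1}\|\le4$, and $\|\hat H^{-1}\|\le4/\lambda$. Since $\bar q=R(R\hat HR)^{-1}q_1$, the bounds (9) give
$$\sigma(q)\lesssim\sqrt V+\ell^{5/2}\sqrt{V/J}+\ell^3V/\sqrt J\lesssim\sqrt V\lesssim J^{-s}.$$

**Retention.** As $s>1/2$, we have $J\sigma(q)^2\to0$. Also,
$$\Gamma_3(\bar q)=\hat H^{-1}A_1^\top A_3=I-\lambda\hat H^{-1}\Pi^\perp+R(R\hat HR)^{-1}RA_1^\top(E_3-E_2).$$
By (10), the last term has norm $o(1)$. Hence $\|\Gamma_3(q)\|\le5+o(1)$. The middle term vanishes on the first $J$ columns, so $\|\hat T_q-I\|=o(1)$. All three tests in (7) are therefore passed w.o.p. ∎

## 7. Proof of Theorem 3

In $\mathcal P_{\rm HS}$, some directions may need many more than $J^\gamma$ instruments. There are few such directions, so we locate them from the data and use the larger instrument spaces only for them.

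Take $r=s$, $J=\lfloor J_*\rfloor$ and $\lambda=J^{-2a}$. Put $C_2=4B^4L^4$ and $c_2=1/(8B^2L^2)$. Let
$$K_i=2^i\lceil J^\gamma\rceil,\qquad0\le i\le i_*,$$
where $i_*$ is the least integer with $2^{i_*}>C_2J$. Write $\Theta_i,V_i$ for the values of $\Theta,V$ at $K=K_i$.

As in (11), $V_0\lesssim J^{-2s}$. Furthermore,
$$\Theta_i\le2^i\Theta_0,\qquad V_i\lesssim JV_0\lesssim J^{1-2s},\qquad K_i\lesssim J^{1+\gamma}=o(m^2).$$
So Lemma 7 applies at every level, and there are $O(\ell)$ levels.

**Few directions are hidden.** Let $\Delta$ be the $N\times J$ matrix with $\Delta_{jj}=j^a$ and all other entries zero. With $A$ taken at $K=K_i$, put $G_i=\Delta^\top A^\top A\Delta$.

For $v\in\mathbb R^J$, let $f_v=\sum_{j\le J}j^av_je_j$, so that $\|Tf_v\|\ge|v|/L$. The squared Hilbert–Schmidt norm of $v\mapsto(I-P_{K_i})Tf_v$ is at most
$$K_i^{-2b}\sum_{j\le J}j^{2a}\|Te_j\|_b^2\le L^2K_i^{-2b}J^{2t+2a}\le L^2J2^{-i}.$$
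Here we used $2b\gamma=2t+2a-1$ and $b\ge1/2$. So at most $C_2J2^{-i}$ singular values of this map exceed $1/(2B^2L)$.

On the orthogonal complement of their right singular vectors, Lemma 6 gives $|A\Delta v|\ge|v|/(2BL)$. Thus $G_i$ has at most $C_2J2^{-i}$ eigenvalues below $2c_2$.

**Estimates at one level.** By (8),
$$\|R^{-1}\Delta\|\lesssim1,\qquad\|R^{-1}\Pi^\perp\|\lesssim\sqrt\lambda,$$
and $\|\Delta\|=\lambda^{-1/2}$. At level $i$, put
$$y_i=\Delta^\top A_1^\top\phi=(R^{-1}\Delta)^\top q_1.$$
Then $y_i$ satisfies the bounds (9) with $\Theta=\Theta_i$. For $k=2,3$,
$$\Gamma_k(y_i)\Delta-G_i=\Delta^\top E_1^\top A\Delta+\Delta^\top A_1^\top E_k\Delta.$$
Also,
$$\Gamma(y_i)\Pi^\perp=\Delta^\top A^\top A\Pi^\perp+\Delta^\top E_1^\top A\Pi^\perp.$$
Inserting $RR^{-1}$ and using (10), we obtain w.o.p.
$$\|\Gamma_k(y_i)\Delta-G_i\|\lesssim\ell\sqrt{V_i}=o(1/\ell),\qquad\|\Gamma(y_i)\Pi^\perp\|\lesssim\sqrt\lambda.\tag{12}$$

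**Combining the levels.** Let $\hat G_i$ be the symmetric part of $\Gamma_2(y_i)\Delta$. Let $Q_i$ be its spectral projection for eigenvalues below $c_2$. Let $F_i$ be the inverse of $\hat G_i$ on the range of $I-Q_i$, extended by zero. By (12) and Weyl's inequality, ${\rm rank}\,Q_i\le C_2J2^{-i}$. In particular $Q_{i_*}=0$.

Define
$$D_i=Q_0\cdots Q_{i-1}F_i,\qquad q=\sum_{i=0}^{i_*}D_iy_i.$$
This candidate uses only folds 1 and 2. We have $\|D_i\|\le1/c_2$ and ${\rm rank}\,D_i\lesssim J2^{-i}$. By telescoping,
$$\sum_iD_i\hat G_i=\sum_iQ_0\cdots Q_{i-1}(I-Q_i)=I.$$
So (12) gives $\|\Gamma_3(q)\Delta-I\|=o(1)$, and therefore
$$\|\hat T_q^{-1}\|\le2\lambda^{-1/2}.$$
It also gives $\|\Gamma(q)\Pi^\perp\|\lesssim\ell\sqrt\lambda$.

The rank bound offsets the growth of $\Theta_i$:
$$|D_iy_i|_{\rm op}\le|D_iy_i|_2\lesssim\sqrt{J2^{-i}\,\ell\,\Theta_i}\le\sqrt{\ell N\lambda V_0}.$$
Since $V_i\lesssim JV_0\lesssim1$, we also have
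$$|D_iy_i|_\infty/N\lesssim\ell V_i\sqrt{\lambda/J}\lesssim\ell\sqrt{\lambda V_0}.$$
Summing over the levels gives $\sigma(q)\lesssim\ell^4\sqrt{\lambda V_0}$. Lemma 4 now yields $\|\hat h_q-h\|\lesssim\ell^4J^{-s}$ w.o.p., which proves the theorem. ∎

## 8. Scope

The results concern polynomial ill-posedness, localized bases and $s>1/2$. The upper bounds use the two-sided link condition (A3), as do [2, 4, 13]. For the larger one-sided class of [15], only the lower bound is claimed. The upper bounds are for the estimators constructed here, and do not decide whether ordinary kernel two-stage least squares attains them. Removing the logarithm in Theorem 3, and making that theorem adaptive, remain open.

## References

1. J. Angrist, A. Krueger. Split-sample instrumental variables estimates of the return to schooling. *J. Bus. Econom. Statist.* 13 (1995).
2. G. Baquet, G. Van Bever. Nonparametric instrumental kernel regression: the well- and misspecified setting under general link conditions. arXiv:2611.21391.
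3. A. Bibaut, N. Kallus, A. Lal. Nonparametric jackknife instrumental variable estimation and confounding robust surrogate indices. arXiv:2406.14140.
4. C. Breunig, J. Johannes. Adaptive estimation of functionals in nonparametric instrumental regression. arXiv:1109.0961; *Econometric Theory* 32 (2016).
5. X. Chen, T. Christensen, S. Kankanala. Adaptive estimation and uniform confidence bands for nonparametric structural functions and elasticities. *Rev. Econ. Stud.* 92 (2025).
6. X. Chen, M. Reiss. On rate optimality for ill-posed inverse problems in econometrics. *Econometric Theory* 27 (2011).
7. S. Efromovich, V. Koltchinskii. On inverse problems with unknown operators. *IEEE Trans. Inform. Theory* 47 (2001).
8. A. Ghassami, J. Robins, A. Rotnitzky. Debiased ill-posed regression. arXiv:2505.20787.
9. R. Gill, B. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1 (1995).
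10. A. Goldenshluger, O. Lepski. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. *Ann. Statist.* 39 (2011).
11. P. Hall, J. Horowitz. Nonparametric methods for inference in the presence of instrumental variables. *Ann. Statist.* 33 (2005).
12. M. Hoffmann, M. Reiss. Nonlinear estimation for linear inverse problems with error in the operator. *Ann. Statist.* 36 (2008).
13. J. Kim, D. Meunier, A. Gretton, T. Suzuki, Z. Li. Optimality and adaptivity of deep neural features for instrumental variable regression. arXiv:2501.04898.
14. S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities.* Oxford University Press, 2013.
15. D. Meunier, Z. Li, T. Christensen, A. Gretton. Nonparametric instrumental regression via kernel methods is minimax optimal. arXiv:2411.19653.
16. A. Mikusheva, L. Sun. Inference with many weak instruments. *Rev. Econ. Stud.* 89 (2022).
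17. R. Singh, M. Sahani, A. Gretton. Kernel instrumental variable regression. arXiv:1906.00232.
18. J. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12 (2012), Theorem 1.6.
19. R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
20. O. Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. *C. R. Math.* 334 (2002). See also [14, Theorem 12.5].
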